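\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of the mean-field limit for leader formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the mean-field limit theorem of Albi, Bongini, Rossi and Solombrino for agents who switch at random between the roles of follower and leader. Each realization of the particle system solves the limiting continuity equation exactly, and the limiting ODE up to one real martingale of size $N^{-1/2}$.

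\noindent We first prove a deterministic stability estimate for such approximate solutions. We then deduce from it the existence of the limit, its uniqueness, and the convergence of the particles, with no auxiliary processes and no coupling of the labels. The hypotheses are those of the original theorem. The conclusion is stronger: the supremum in time is inside the probability, and the rate is better.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Large groups of interacting agents are commonly described by their distribution in the state space, and the passage from the agents to an equation for this distribution is known as the \emph{mean-field limit} \cite{Dob,Szn}. In opinion dynamics the agents may play different roles, and may change role over time \cite{DMPW}. Albi, Bongini, Rossi and Solombrino \cite{ABRS} analyzed the following model for a population $\mu^F_t$ of followers and a population $\mu^L_t$ of leaders:
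\begin{equation}\label{eq:two}
\left\{\begin{aligned}
\partial_t\mu^F_t+\diver\big((K^F*\mu^F_t+K^L*\mu^L_t)\mu^F_t\big)&=-\alpha_F\mu^F_t+\alpha_L\mu^L_t,\\
\partial_t\mu^L_t+\diver\big((K^F*\mu^F_t+K^L*\mu^L_t)\mu^L_t\big)&=\alpha_F\mu^F_t-\alpha_L\mu^L_t,
\end{aligned}\right.\qquad t\in[0,T].
\end{equation}
The kernels $K^F,K^L:\R^d\to\R^d$ drive the motion. The transition rates $\alpha_F,\alpha_L$ are nonnegative real functions of the pair $(\mu^F_t,\mu^L_t)$.

Suppose that the total mass is one and that the two populations start with the same spatial profile. The state then reduces to a distribution $\nu$ of positions and a distribution $\sigma$ of labels in $\{F,L\}$. We record $\sigma$ by the fraction of followers $p:=\sigma(\{F\})$, and write $z=(\nu,p)$. With the abbreviation $\alpha_y(z):=\alpha_y(p\nu,(1-p)\nu)$ for $y\in\{F,L\}$, set
\[
v_z:=p\,K^F*\nu+(1-p)\,K^L*\nu,\qquad b(z):=(1-p)\,\alpha_L(z)-p\,\alpha_F(z).
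\]
In these variables \eqref{eq:two} becomes the PDE-ODE system
\begin{equation}\label{eq:limit}
\partial_t\nu_t+\diver(v_{z_t}\nu_t)=0,\qquad \dot p_t=b(z_t),\qquad t\in[0,T].
\end{equation}

The particle model of \cite{ABRS} has $N$ agents with positions $X^i_t\in\R^d$ and labels $Y^i_t\in\{F,L\}$, sampled independently at time zero. Its empirical state is
\begin{equation}\label{eq:emp}
\nu^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},\quad \sigma^N_t:=\frac1N\sum_{i=1}^N\delta_{Y^i_t},\quad p^N_t:=\sigma^N_t(\{F\}),\quad z^N_t:=(\nu^N_t,p^N_t),
\end{equation}
and it evolves by two rules:
\begin{itemize}
\item the positions solve $\dot X^i_t=v_{z^N_t}(X^i_t)$;
\item an agent with label $y$ takes the other label at rate $\alpha_y(z^N_t)$.
\end{itemize}
The main theorem of that paper \cite[Theorem 4.7]{ABRS} states\footnote{Numbering refers to the arXiv version. The supremum is printed there as $\sup_{t\ge0}$, but the processes are defined on $[0,T]$ and the function $\Psi$ obtained depends on $T$. On the whole half-line the statement would be false, see Example \ref{ex:time}.} that, for some $\Psi(N)\to0$,
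\begin{equation}\label{eq:ABRS}
\sup_{t\in[0,T]}\Prob\big(\W_1(\nu^N_t,\nu_t)+\W_1(\sigma^N_t,\sigma_t)>\varepsilon\big)\le\varepsilon^{-1}\Psi(N)\qquad\text{for all }\varepsilon>0.
\end{equation}

The original proof has two stages. The first constructs the limit, through an Euler scheme for \eqref{eq:two}, a compactness argument, a uniqueness proof by Duhamel's formula, and the equivalence of \eqref{eq:two} with \eqref{eq:limit}. The second couples the agents with $N$ independent nonlinear processes, proves propagation of chaos, and applies the Fournier--Guillin theorem \cite{FG}. It gives $\Psi(N)$ of order $N^{-1/(4d)}$.

We know of no other written proof of this theorem; the later work closest to it concerns different particle systems. Morandotti and Solombrino \cite{MS} derive \eqref{eq:two}, even with position-dependent rates, from agents that carry a deterministically evolving probability on the labels in place of a random label. Diffusing particles that change type are studied in \cite{LLN} and, for constant rates and by a coupling of positions and labels, in \cite{CC}.

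In this paper we replace both stages by one estimate. The labels act on the system only through the number $p^N_t$, so there is no reason to follow them individually. Whatever they do, $z^N$ solves the first equation in \eqref{eq:limit} exactly. To each curve $z$ with this property we attach a \emph{residual} $\rho(z)$, which measures its error in the initial datum and in the second equation, and we prove that
\[
\sup_{t\in[0,T]}\dist(z_t,z'_t)\le C\big(\rho(z)+\rho(z')\big)\qquad\text{and}\qquad\E\,\rho(z^N)\to0.
\]
Comparing two particle paths gives the existence of a solution. Comparing two solutions gives uniqueness. Comparing a particle path with the solution gives \eqref{eq:ABRS}, with $\Psi(N)$ of order $N^{-1/(d+2)}$. No result of \cite{ABRS} or \cite{FG} enters the proof.

The ingredients are classical. The stability estimate is Dobrushin's \cite{Dob}, with an extra scalar variable and a forcing term. Treating a jump process as an ODE perturbed by a martingale is Kurtz's method \cite{Kur}; see \cite[Section 4.1]{DN} for the form used here. Its versions for hybrid systems, in finite dimension \cite{PTW} and in Hilbert spaces \cite{RTW}, are the closest precedents of our argument. Obtaining a stochastic mean-field limit from pathwise stability is an idea of Tanaka \cite{Tan}, developed in \cite{CDFM}, and solutions are built as limits of Cauchy sequences of particle paths in, for instance, \cite{HL}. Our contribution is to show that these ideas, combined through the residual, prove the whole theorem, including the well-posedness of its limit.

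The paper is organized as follows. Section \ref{sec:prel} lists the textbook facts that we use. Section \ref{sec:stab} contains the assumptions and the stability estimate, and Section \ref{sec:mf} the proof of the theorem. Appendix \ref{sec:app}, which the proof does not need, discusses two points in the formulation of \cite{ABRS}.

\section{Preliminaries}\label{sec:prel}

We write $B_r$ for the closed ball of radius $r$ about the origin of $\R^d$, and $\PP(B_r)$ for the probability measures supported in it. The push-forward of $\mu$ by $f$ is $f\#\mu$, and $|\mu|$ is the total variation norm. We fix $T>0$ and an initial datum $\bar z=(\bar\nu,\bar p)$, with $\bar\nu\in\PP(B_{R_0})$ for some $R_0>0$ and $\bar p=\bar\sigma(\{F\})\in[0,1]$. Compact support of $\bar\nu$ is also assumed in \cite{ABRS}.

\subsection{Wasserstein distances}

For $\nu,\nu'\in\PP(B_r)$ one has
\begin{equation}\label{eq:W1}
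\W_1(\nu,\nu')=\min_\pi\int|x-x'|\,d\pi(x,x')=\sup_{\Lip(f)\le1}\int f\,d(\nu-\nu'),
\end{equation}
where $\pi$ ranges over the plans with marginals $\nu$ and $\nu'$. This distance metrizes weak convergence on $\PP(B_r)$ and makes it a compact space \cite[Chapters 4--6]{Vil}. On $\{F,L\}$, with the two labels at distance one, $\W_1(\sigma,\sigma')=|p-p'|$. The quantity in \eqref{eq:ABRS} is therefore the distance of the compact metric space
\[
Z_r:=\PP(B_r)\times[0,1],\qquad \dist(z,z'):=\W_1(\nu,\nu')+|p-p'|.
\]

The assumption on the rates involves the generalized Wasserstein distance \cite{PR} between finite positive measures,
\[
\W_g(\mu,\eta):=\inf\big\{|\mu-\tilde\mu|+|\eta-\tilde\eta|+\W_1(\tilde\mu,\tilde\eta):\ \tilde\mu,\tilde\eta\ge0,\ |\tilde\mu|=|\tilde\eta|\big\},
\]
where $\W_1$ is extended by homogeneity. The choice $\tilde\mu=p'\nu$, $\tilde\eta=p'\nu'$ shows that
\begin{equation}\label{eq:Wg}
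\W_g(p\nu,p'\nu')\le\dist(z,z'),\quad\text{and likewise}\quad\W_g\big((1-p)\nu,(1-p')\nu'\big)\le\dist(z,z').
\end{equation}

\subsection{Solutions of the PDE-ODE system}

\begin{definition}[Solution of system \eqref{eq:limit}]\label{def:sol}
A solution with initial datum $\bar z$ is a Borel curve $z=(\nu,p):[0,T]\to Z_r$, for some $r>0$, such that $\nu_0=\bar\nu$ and
\begin{gather}
\int\varphi\,d\nu_t=\int\varphi\,d\nu_0+\int_0^t\!\!\int\nabla\varphi\cdot v_{z_s}\,d\nu_s\,ds,\label{eq:weak}\\
p_t=\bar p+\int_0^tb(z_s)\,ds\label{eq:ode}
\end{gather}
for all $t\in[0,T]$ and $\varphi\in\mathcal C^1_c(\R^d)$.
\end{definition}

This is \cite[Definition 2.6]{ABRS} in integrated form. Note that \eqref{eq:weak} makes $\nu$ weakly continuous, and \eqref{eq:ode} makes $p$ absolutely continuous.

\subsection{The method of characteristics}

We recall the representation formula for the \emph{linear} continuity equation \cite[Proposition 8.1.8]{AGS}. Let $u:[0,T]\times\R^d\to\R^d$ be Borel, with $\sup_t(|u_t(0)|+\Lip(u_t))<\infty$. Its flow $\Phi_t(x)=x+\int_0^tu_s(\Phi_s(x))\,ds$ is well defined and continuous in $(t,x)$. Every weakly continuous distributional solution $\nu:[0,T]\to\PP(B_r)$ of $\partial_t\nu_t+\diver(u_t\nu_t)=0$ satisfies
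\begin{equation}\label{eq:char}
\nu_t=\Phi_t\#\nu_0.
\end{equation}

\subsection{Poisson integrals}

Let $Q^1,\dots,Q^N$ be independent Poisson random measures on $(0,T]\times[0,\Lambda]$ with Lebesgue intensity. Consider the filtration generated by them and by initial data independent of them. For bounded predictable integrands $h^i$, the process
\begin{equation}\label{eq:poisson}
I_t:=\sum_{i=1}^N\int_{(0,t]\times[0,\Lambda]}h^i(s,\theta)\,\big(Q^i(ds,d\theta)-ds\,d\theta\big)
\end{equation}
is a c\`adl\`ag martingale, and $\E I_T^2=\sum_i\E\int_0^T\!\int_0^\Lambda(h^i)^2\,d\theta\,ds$; see \cite[Chapter II, Section 3]{IW}. We also use Doob's inequality $\E\sup_{t\le T}|w_t|\le2(\E w_T^2)^{1/2}$ for c\`adl\`ag martingales $w$.

\section{Stability for the leader-follower dynamics}\label{sec:stab}

\subsection{Main assumptions}

The following conditions are in force from now on, for $y\in\{F,L\}$.
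\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The kernel $K^y$ is Lipschitz. We fix $L_K$ with $\Lip(K^y)\le L_K$ and $|K^y(0)|\le L_K$.
\item\label{A2} For each $r>0$ there is $L_{\alpha,r}$ such that
\[
|\alpha_y(\mu^F,\mu^L)-\alpha_y(\eta^F,\eta^L)|\le L_{\alpha,r}\big(\W_g(\mu^F,\eta^F)+\W_g(\mu^L,\eta^L)\big)
\]
for all positive measures such that $\mu^F+\mu^L$ and $\eta^F+\eta^L$ belong to $\PP(B_r)$.
\end{enumerate}
These are hypotheses (H2) and (H5) of \cite{ABRS}, the latter restricted to total mass one.

\begin{lemma}\label{le:lip}
For each $r>0$ there is $\Lambda_r>0$ such that $\alpha_F,\alpha_L\le\Lambda_r$ on $Z_r$ and
\begin{equation}\label{eq:lip}
|v_z(x)-v_{z'}(x')|+|b(z)-b(z')|\le\Lambda_r\big(|x-x'|+\dist(z,z')\big)
\end{equation}
for all $x,x'\in B_r$ and $z,z'\in Z_r$.
\end{lemma}

\begin{proof}
By \ref{A2} and \eqref{eq:Wg}, $\alpha_y$ is $2L_{\alpha,r}$-Lipschitz on $Z_r$. Integrating \ref{A1} against an optimal plan gives
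\[
|K^y*\nu(x)-K^y*\nu'(x')|\le L_K\big(|x-x'|+\W_1(\nu,\nu')\big).
\]
Lipschitz functions on the compact space $B_r\times Z_r$ are bounded, so their sums and products are Lipschitz. This applies to $v$ and $b$.
\end{proof}

We set once and for all
\[
R:=(1+R_0)e^{2L_KT},\qquad\Lambda:=\Lambda_R.
\]

\subsection{Approximate solutions}

\begin{definition}[Admissible curves and residual]
A Borel curve $z=(\nu,p):[0,T]\to Z_r$, for some $r>0$, is \emph{admissible} if $\nu_0\in\PP(B_{R_0})$ and \eqref{eq:weak} holds. Its \emph{residual} is
\begin{equation}\label{eq:res}
\rho(z):=\W_1(\nu_0,\bar\nu)+\sup_{t\in[0,T]}|w_t|,\qquad\text{where}\quad w_t:=p_t-\bar p-\int_0^tb(z_s)\,ds.
\end{equation}
\end{definition}

The component $p$ of an admissible curve may jump. The solutions of \eqref{eq:limit} with datum $\bar z$ are exactly the admissible curves with residual zero.

\begin{proposition}[Stability]\label{p:stab}
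Every admissible curve takes its values in $Z_R$, and any two admissible curves satisfy
\begin{equation}\label{eq:stab}
\sup_{t\in[0,T]}\dist(z_t,z'_t)\le e^{2\Lambda T}\big(\rho(z)+\rho(z')\big).
\end{equation}
\end{proposition}

\begin{proof}
The field $v_{z_t}$ is $L_K$-Lipschitz on $\R^d$ and bounded at the origin uniformly in $t$. Hence \eqref{eq:char} holds with its flow $\Phi$. Let $r_t:=\max_{|x|\le R_0}|\Phi_t(x)|$. Then $\supp\nu_t\subset B_{r_t}$, so $|v_{z_t}|\le L_K(1+2r_t)$ on $B_{r_t}$, and
\[
1+r_t\le1+R_0+2L_K\int_0^t(1+r_s)\,ds.
\]
Gronwall's inequality gives $r_t\le R$, which proves the first claim.

Let $\Phi'$ and $w'$ be associated with $z'$, and let $\pi$ be an optimal plan between $\nu_0$ and $\nu'_0$. Its image under $(\Phi_t,\Phi'_t)$ is a plan between $\nu_t$ and $\nu'_t$, so
\[
\dist(z_t,z'_t)\le D_t:=\int|\Phi_t(x)-\Phi'_t(x')|\,d\pi(x,x')+|p_t-p'_t|.
\]
We have
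\begin{align*}
\Phi_t(x)-\Phi'_t(x')&=x-x'+\int_0^t\big[v_{z_s}(\Phi_s(x))-v_{z'_s}(\Phi'_s(x'))\big]\,ds,\\
p_t-p'_t&=w_t-w'_t+\int_0^t\big[b(z_s)-b(z'_s)\big]\,ds.
\end{align*}
Add the norms of these two lines, apply \eqref{eq:lip} with $r=R$, and integrate against $\pi$:
\[
D_t\le\W_1(\nu_0,\nu'_0)+|w_t|+|w'_t|+2\Lambda\int_0^tD_s\,ds\le\rho(z)+\rho(z')+2\Lambda\int_0^tD_s\,ds.
\]
Since $D$ is bounded and Borel, Gronwall's inequality yields \eqref{eq:stab}.
\end{proof}

\section{The mean-field limit of the leader-follower dynamics}\label{sec:mf}

\subsection{Construction of the stochastic processes}

We realize the particle system by the standard thinning procedure \cite{LS}. Let $(X^i_0,Y^i_0)$, $i=1,\dots,N$, be independent with law $\bar\nu\times\bar\sigma$, and let $Q^1,\dots,Q^N$ be as in \eqref{eq:poisson}. Almost surely these measures have finitely many atoms, all at different times. Between two such times the labels are frozen, and the positions solve the globally Lipschitz system $\dot X^i_t=v_{z^N_t}(X^i_t)$, with $z^N$ given by \eqref{eq:emp}. At an atom $(t,\theta)$ of $Q^i$ the positions are unchanged, and agent $i$ switches label if and only if $\theta<\alpha_{Y^i_{t-}}(z^N_{t-})$.

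The chain rule for $\frac1N\sum_i\varphi(X^i_t)$ is precisely \eqref{eq:weak}. Thus \emph{almost every realization of $z^N$ is admissible}. By Proposition \ref{p:stab} it stays in $Z_R$, where $\alpha_F,\alpha_L\le\Lambda$. The restriction $\theta\le\Lambda$ therefore suppresses no switch, and the rates are those prescribed in the Introduction.

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Assume \ref{A1} and \ref{A2}. System \eqref{eq:limit} has exactly one solution with initial datum $\bar z$, and for every $N\ge1$
\begin{equation}\label{eq:main}
\E\sup_{t\in[0,T]}\big(\W_1(\nu^N_t,\nu_t)+\W_1(\sigma^N_t,\sigma_t)\big)\le\Psi(N):=e^{2\Lambda T}\bigg(\frac{5R_0\sqrt d}{N^{1/(d+2)}}+\sqrt{\frac{1+4\Lambda T}{N}}\bigg).
\end{equation}
In particular \eqref{eq:ABRS} holds, even with the supremum inside the probability.
\end{theorem}

The probabilistic content of the theorem is confined to the following lemma, which does not involve the solution of \eqref{eq:limit}. We prove it in Section \ref{sec:lemma}.

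\begin{lemma}[The particles have small residual]\label{le:res}
For every $N\ge1$,
\[
\E\,\rho(z^N)\le\frac{5R_0\sqrt d}{N^{1/(d+2)}}+\sqrt{\frac{1+4\Lambda T}{N}}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
We begin with {\bf existence}. For each $N$ choose one admissible realization $\zeta^N$ of $z^N$ with $\rho(\zeta^N)\le\E\rho(z^N)$, so that $\rho(\zeta^N)\to0$. By \eqref{eq:stab} these curves are uniformly Cauchy, and they converge uniformly to a Borel curve $z:[0,T]\to Z_R$. By \eqref{eq:lip}, $v_{\zeta^N_t}(x)\to v_{z_t}(x)$ and $b(\zeta^N_t)\to b(z_t)$ uniformly in $t\in[0,T]$ and $x\in B_R$. Hence \eqref{eq:weak} passes to the limit by dominated convergence, and $\rho(z)=\lim_N\rho(\zeta^N)=0$. So $z$ is a solution.

{\bf Uniqueness} is \eqref{eq:stab} with both residuals equal to zero.

For {\bf convergence}, \eqref{eq:stab} gives $\sup_t\dist(z^N_t,z_t)\le e^{2\Lambda T}\rho(z^N)$ almost surely. Taking expectations proves \eqref{eq:main}, and the last assertion follows by Markov's inequality.
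\end{proof}

\subsection{Proof of Lemma \ref{le:res}}\label{sec:lemma}

We bound the two terms in \eqref{eq:res}, starting with the process $w$ associated with $z^N$. An atom $(s,\theta)$ of $Q^i$ changes the number of followers by
\[
h^i(s,\theta):=\mathbf 1\{Y^i_{s-}=L,\ \theta<\alpha_L(z^N_{s-})\}-\mathbf 1\{Y^i_{s-}=F,\ \theta<\alpha_F(z^N_{s-})\}.
\]
These integrands are predictable and satisfy $|h^i|\le1$ and $\frac1N\sum_i\int_0^\Lambda h^i(s,\theta)\,d\theta=b(z^N_{s-})$. With $I$ as in \eqref{eq:poisson}, it follows that
\[
w_t=(p^N_0-\bar p)+I_t/N.
\]
So $w$ is a martingale, and
\[
\E w_T^2=\frac{\bar p(1-\bar p)}{N}+\frac{\E I_T^2}{N^2}\le\frac1{4N}+\frac{\Lambda T}{N}.
\]
Doob's inequality gives $\E\sup_t|w_t|\le\sqrt{(1+4\Lambda T)/N}$.

For the initial positions we use the usual partition argument (compare \cite{Dud}). Split $[-R_0,R_0]^d$ into $k^d$ disjoint cubes $C$ of side $2R_0/k$. In \eqref{eq:W1} we may take $f(0)=0$. On each cube, replace $f$ by its value at the center. This value has modulus at most $R_0\sqrt d$, and the error is at most $R_0\sqrt d/k$. Therefore
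\[
\W_1(\nu^N_0,\bar\nu)\le R_0\sqrt d\,\Big(\frac2k+\sum_C|\nu^N_0(C)-\bar\nu(C)|\Big).
\]
Since $N\nu^N_0(C)$ is binomial, the expectation of the sum is at most $\sum_C\sqrt{\bar\nu(C)/N}\le\sqrt{k^d/N}$, by the Cauchy--Schwarz inequality. Choosing $k=\lfloor N^{1/(d+2)}\rfloor\ge\frac12N^{1/(d+2)}$ gives $\E\,\W_1(\nu^N_0,\bar\nu)\le5R_0\sqrt d\,N^{-1/(d+2)}$. \qed

\medskip
Theorem \ref{th:main} is now proved. We add two complements.

\begin{remark}[Sharper rates]
The proof shows that the first term in the parentheses in \eqref{eq:main} can be replaced by $\E\,\W_1(\nu^N_0,\bar\nu)$. By \cite[Theorem 1]{FG}, one may therefore take $\Psi(N)$ of order $N^{-1/2}$ if $d=1$, $N^{-1/2}\log(1+N)$ if $d=2$, and $N^{-1/d}$ if $d\ge3$.
\end{remark}

\begin{remark}[Back to system \eqref{eq:two}]
By the product rule, $(p_t\nu_t,(1-p_t)\nu_t)$ solves \eqref{eq:two}. By \eqref{eq:Wg} and \eqref{eq:main}, it is the limit in $\W_g$ of $(p^N_t\nu^N_t,(1-p^N_t)\nu^N_t)$, in mean and uniformly in time.

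It is also the only weakly continuous nonnegative solution with this datum and with uniformly bounded supports. Indeed, given such a solution $(\mu^F,\mu^L)$, let $u_t$ be its velocity field and $a_t$ the value of $\alpha_F+\alpha_L$ along it. Put $\nu:=\mu^F+\mu^L$, $p:=|\mu^F|$ and $\eta:=\mu^F-p\nu$. From \eqref{eq:two} we get
\[
\partial_t\nu+\diver(u\nu)=0,\qquad\dot p=\alpha_L-ap,\qquad\partial_t\eta+\diver(u\eta)=-a\eta,
\]
and moreover $\eta_0=0$, $\eta_t(\R^d)=0$, $\eta_t\ge-\nu_t$. Thus $\nu_t$ and $\nu_t+e^{-\int_t^Ta_s\,ds}\eta_t$ are probability solutions of the same linear continuity equation with the same datum. By \eqref{eq:char}, $\eta=0$. Hence $(\nu,p)$ solves \eqref{eq:limit}, whose solution is unique.
\end{remark}

\appendix

\section{The time horizon and the master equation}\label{sec:app}

We first show that $[0,T]$ cannot be replaced by $[0,\infty)$ in \eqref{eq:ABRS}.

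\begin{example}\label{ex:time}
Take $d=1$, $K^F(x)=K^L(x)=x$, $\alpha_F=\alpha_L=0$, and $\bar\nu$ uniform on $[-1,1]$. All the hypotheses of \cite{ABRS} hold, and $\nu_t$ is uniform on $[-e^t,e^t]$. At least half of its mass lies at distance at least $e^t/(2N)$ from any given set of $N$ points. So $\W_1(\nu^N_t,\nu_t)\ge e^t/(4N)$ for every realization. For all $N$ and $\varepsilon$, the probability in \eqref{eq:ABRS} then equals one when $t$ is large.
\end{example}

\begin{remark}
After prescribing the rates $\alpha_y(z^N_t)$, \cite[Section 4.1]{ABRS} writes a closed master equation for the law of $Y^i_t$, with the averaged rates $\E\alpha_y(z^N_t)$. The two descriptions differ in general, because $Y^i_t$ and $z^N_t$ are correlated. We have followed the prescribed rates and have not used that equation.

The theorem also holds if the labels are instead independent chains with the averaged rates, which is the natural realization of the master equation. The curve $z^N$ is still admissible. Let $z$ be the solution from Theorem \ref{th:main} and $\delta_s:=\dist(z^N_s,z_s)$. The computation in Section \ref{sec:lemma} now writes $w_t$ as a martingale obeying the same bound, plus a term $\int_0^te_s\,ds$ with
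\[
|e_s|\le\max_y|\E\alpha_y(z^N_s)-\alpha_y(z^N_s)|\le2L_{\alpha,R}(\delta_s+\E\delta_s).
\]
Applying \eqref{eq:stab} on $[0,t]$, we find that $g(t):=\E\sup_{s\le t}\delta_s$ satisfies
\[
g(t)\le\Psi(N)+4L_{\alpha,R}\,e^{2\Lambda T}\int_0^tg(s)\,ds.
\]
By Gronwall's inequality, \eqref{eq:main} holds up to a factor independent of $N$.
\end{remark}

\end{document}
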